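\documentclass[a4paper,twocolumn,amsmath,amssymb,pra]{revtex4-1}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\gt}{g_{\mathrm{trap}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Exact scale invariance in toroidal traps: loading a Bose or Fermi gas without heating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic trap pierced by a Gaussian laser beam is known to be \emph{scale invariant}: below the central barrier, its density of states is unchanged as the beam intensity enlarges the toroid. Loading this trap nevertheless alters the degeneracy of the gas, and heats a Fermi gas. We study the general problem of finding scale invariant traps controlled by a single intensity. We give a plug potential of fixed shape that opens a harmonic trap into a ring of any radius while preserving the density of states at every energy. Within the local density approximation, the temperature, chemical potential and condensate fraction then remain constant throughout isentropic loading, for either statistics and any interaction strength. We classify all plugs with this property by a necessary and sufficient condition on the minimum energy of the trap. We also show that any analytic beam profile becomes scale invariant, in a finite energy range, for a suitable static axial confinement. This confinement is found explicitly and is essentially unique for a given density of states. If the radial and axial potentials must separate, exactly three families remain, one of which is invariant at all energies and down to zero radius.
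\end{abstract}

\maketitle

\section{Introduction}
Ring traps are a standard setting for experiments on superfluid flow, and persistent currents have been created both in Bose-Einstein condensates~\cite{Ryu} and in Fermi superfluids~\cite{Cai,DelPace}. Many applications favor a large ring, so it matters whether a gas cooled in a compact trap stays degenerate when the trap is opened. A slow change of shape conserves entropy, but it generally alters the density of states and with it the phase space density~\cite{Pinkse}. Inflating a shell trap, for example, depletes the condensate~\cite{Rhyno}.

An exception was found by Bradley~\cite{Bradley}. In a harmonic trap with a repulsive Gaussian beam on its axis, the thermodynamics of an ideal Bose gas becomes independent of the ring radius at high beam intensity. Baillie, Blakie and Bradley~\cite{Baillie} traced this \emph{scale invariance} to the density of states, which they proved to be independent of the intensity at energies below the central barrier. This extended the result to fermions, and to interacting bosons in the local density approximation.

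Three limitations remain. The result concerns one special potential, for which the intensity grows exponentially with the squared radius. It fails when the barrier is low, as it is at the start of every loading ramp. Finally, loading changes the degeneracy. For a cold Fermi gas in a harmonic toroid, $T/T_F$ rises by a factor $6/5$, an effect described in Ref.~\cite{Baillie} as irreducible and attributed to the loss of a degree of freedom. Later work has addressed other sources of heating in rings, such as atom loss~\cite{Allman}, but we know of none that extends scale invariance.

In this work we remove these limitations, at the same semiclassical level of description. In Sec.~\ref{s:general} we find the scale invariant traps that can be built from an arbitrary beam profile. In Sec.~\ref{s:sep} we show that only three families of them are separable. In Sec.~\ref{s:load} we show that a harmonic trap can be opened into a ring with no change in its thermodynamics at any stage or temperature, and we determine all the plugs that achieve this.

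Several of our tools have counterparts in other fields. One dimensional potentials with equal densities of states are the isoperiodic potentials of classical mechanics~\cite{Asorey}. The list of three separable traps corresponds, after a change of variables, to Daniels' theorem that the renormalized saddlepoint approximation is exact only for the normal, gamma and inverse Gaussian laws~\cite{Daniels,Blaesild}. For power law profiles, the construction of Sec.~\ref{s:general} reproduces the Zolotarev-Kanter representation of stable laws~\cite{Zolotarev,Kanter}.

\section{System}\label{s:system}
We consider atoms of mass $m$ in the potential
\begin{equation}
V_\lambda(\bx)=U(\bx)+\lambda W(\bx),\label{e:V}
\end{equation}
where the background $U$ and the plug $W$ have fixed shapes, and only the intensity $\lambda$ is varied. The restriction to fixed shapes is what makes the problem nontrivial. If the potential can be redrawn at will~\cite{Henderson}, any volume preserving deformation leaves the density of states unchanged. The harmonic-Gaussian trap has $U=m(\omega_r^2r^2+\omega_z^2z^2)/2$ and $W=e^{-r^2/\sigma_0^2}$, where $r$ is the distance from the $z$ axis.

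Let $E(\lambda)$ be the minimum (essential infimum) of $V_\lambda$, and let
\begin{equation}
\Omega_\lambda(\epsilon)=\text{volume of }\{\bx:V_\lambda(\bx)<E(\lambda)+\epsilon\}.
\end{equation}
Its derivative $\gt(\epsilon)$ is the trap density of states, and the single particle density of states is the convolution of $\gt$ with that of a free particle. We call the trap \emph{scale invariant below} $\epsilon_*$ if $\Omega_\lambda(\epsilon)$ is independent of $\lambda$ for $\epsilon<\epsilon_*$. For the harmonic-Gaussian trap, $\epsilon_*$ is the height of the central barrier~\cite{Baillie}.

In the local density approximation, a gas with bulk pressure $P(\mu,T)$ has grand free energy
\begin{equation}
\mathcal{F}=-\int P(\mu-\epsilon,T)\,d\Omega_\lambda(\epsilon),\label{e:F}
\end{equation}
where $\mu$ is measured from $E(\lambda)$. The atom number, entropy and condensate number are integrals of the same form. If $\epsilon_*=\infty$, all of them are therefore independent of $\lambda$, whatever the equation of state. If $\epsilon_*$ is finite, the corrections come only from atoms above $\epsilon_*$. Conversely, for a Boltzmann gas Eq.~\eqref{e:F} is a Laplace transform of $\gt$, so invariant thermodynamics requires an invariant $\Omega_\lambda$.

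Two reference cases will be needed. The harmonic trap, with $\omega^3=\omega_r^2\omega_z$, has
\begin{equation}
\Omega_H(\epsilon)=\frac{4\pi}{3}\left(\frac{2\epsilon}{m\omega^2}\right)^{3/2}.\label{e:OH}
\end{equation}
The harmonic toroid, with radius $r_m$ and transverse frequencies $\omega_T$ and $\omega_z$, has
\begin{equation}
\Omega_{\rm ht}(\epsilon)=4\pi^2C\epsilon,\qquad C=\frac{r_m}{m\omega_T\omega_z}.\label{e:Oht}
\end{equation}

\section{Scale invariance for an arbitrary beam profile}\label{s:general}
In this section the plug $W(r)$ and the in-plane background $U_0(r)=U(r,0)$ are given. We assume that, for $\lambda$ in a closed bounded interval, $U_0+\lambda W$ has a single nondegenerate global minimum at $r_m(\lambda)>0$, and that no other region approaches it in energy. We also assume that both profiles are analytic near these radii and that $W'(r_m)\neq0$, so that the ring moves with $\lambda$. Then $E$ is analytic, with
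\begin{equation}
E'(\lambda)=W(r_m),\qquad E''(\lambda)=-\frac{W'(r_m)^2}{m\omega_T^2}<0.
\end{equation}
We show that the axial dependence of $U$ can always be chosen to make the trap scale invariant.

\subsection{Construction of the trap}
Continue $E$ to complex intensities $\zeta=x+iy$ in a thin rectangle $D$ that contains the interval in its interior. Define real functions $u$ and $w$ by
\begin{equation}
E(\zeta)=u+\zeta w,\label{e:uw}
\end{equation}
so that $w=\im E/y$ and $u=\re E-xw$. Both are real analytic and even in $y$. At $y=0$ they reduce to $w=E'(x)=W(r_m(x))$ and $u=E-xE'=U_0(r_m(x))$. The function
\begin{equation}
J=-\frac{\partial w}{\partial x}=-\frac{\im E'(\zeta)}{y}\label{e:J}
\end{equation}
equals $-E''(x)$ at $y=0$, and we take $D$ thin enough that $J>0$ throughout. The map $(x,y)\to(w,y)$ is then one to one. For any constant $C>0$, we assign to each $\zeta$ a position and a background potential by
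\begin{equation}
W(r)=w,\qquad z=\frac{C|W'(r)|}{r}\,y,\qquad U(r,z)=u.\label{e:trap}
\end{equation}
This defines an analytic $U$, even in $z$ and equal to $U_0$ at $z=0$, around the annulus swept by the ring. Elsewhere $U$ need only keep $V_\lambda$ a finite energy above $E(\lambda)$. For instance, it may be $U_0(r)$ plus a positive multiple of $z^2$.

To find $\Omega_\lambda$ we use polar coordinates centered on the actual intensity, $\zeta=\lambda+\varrho e^{i\phi}$. Equation~\eqref{e:uw} gives $V_\lambda=u+\lambda w=E(\zeta)-\varrho e^{i\phi}w$. Since $V_\lambda$ and $w$ are real,
\begin{equation}
-V_\lambda\sin\phi=\im\left[e^{-i\phi}E(\zeta)\right].
\end{equation}
Differentiating with respect to $\varrho$ and using Eq.~\eqref{e:J}, we obtain
\begin{equation}
\frac{\partial V_\lambda}{\partial\varrho}=\varrho J.
\end{equation}
Thus $V_\lambda$ increases from $E(\lambda)$ along every ray. By Eq.~\eqref{e:trap}, the volume element is
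\begin{equation}
2\pi r\,dr\,dz=2\pi CJ\varrho\,d\varrho\,d\phi=2\pi C\,dV_\lambda\,d\phi.
\end{equation}
Integrating over $\phi$ gives
\begin{equation}
\Omega_\lambda(\epsilon)=4\pi^2C\epsilon,\qquad\epsilon<\epsilon_*,\label{e:local}
\end{equation}
where $\epsilon_*>0$ is the lowest value of $V_\lambda-E(\lambda)$ on or beyond the boundary of $D$, over the given range of $\lambda$. The trap is scale invariant, and has exactly the density of states of the harmonic toroid.

\subsection{General solution}
Let $\nu(du\,dw)$ be the volume in which $(U,W)$ lies in $du\,dw$. Then $\Omega_\lambda(\epsilon)$ is the weight that $\nu$ gives to the half plane $u+\lambda w<E(\lambda)+\epsilon$. In Appendix~\ref{a:unique} we show that these weights determine $\nu$ at all accessible values of $(u,w)$. No symmetry of the trap is needed for this.

The general solution follows. Take any background with $U(r,z)\ge U(r,0)=U_0(r)$, and let $h(r,u)$ be its \emph{thickness}, the length of the set of $z$ for which $U(r,z)<u$. Let $h_1$ be the thickness of the trap \eqref{e:trap} with $4\pi^2C=1$. Then the trap is scale invariant below $\epsilon_*$, with a prescribed $\gt$ of bounded variation, if and only if
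\begin{equation}
h(r,u)=\int_{0^-}^{\infty}h_1(r,u-\epsilon')\,d\gt(\epsilon')\label{e:h}
\end{equation}
for almost all accessible $(r,u)$. The integral includes the step of $\gt$ at zero energy.

To see this, note that
\begin{equation}
\Omega_\lambda(\epsilon)=\int2\pi r\,h\big(r,E(\lambda)+\epsilon-\lambda W(r)\big)\,dr.
\end{equation}
By Eq.~\eqref{e:local}, inserting Eq.~\eqref{e:h} gives $\int_{0^-}^\epsilon(\epsilon-\epsilon')\,d\gt(\epsilon')=\int_0^\epsilon\gt$, as required. Uniqueness of $\nu$ excludes any other thickness. The right side of Eq.~\eqref{e:h} defines a trap whenever it is nondecreasing in $u$, in particular whenever $\gt$ is nondecreasing. If $U$ is even and increasing in $|z|$, it is fixed by $U(r,h/2)=u$.

\subsection{Examples}
\paragraph*{Gaussian beam:} With $V_\sigma=m\omega_r^2\sigma_0^2/2$, we have $E=V_\sigma[1+\ln(\zeta/V_\sigma)]$. Equation~\eqref{e:trap} makes $z$ proportional to $\theta=\arg\zeta$, and gives
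\begin{equation}
U=\frac{m\omega_r^2r^2}{2}+V_\sigma\left[1-\theta\cot\theta+\ln\frac{\theta}{\sin\theta}\right],
\end{equation}
where $\theta=z\sqrt{m\omega_z^2/V_\sigma}$. The bracket is $\theta^2/2+\theta^4/36+\cdots$. This anharmonicity cancels all the corrections in powers of $\epsilon/V_\sigma$ found in Refs.~\cite{Bradley,Baillie}.

\paragraph*{Power laws:} For $U_0=Ar^n$ and $W=r^{-n}$, with $n>0$, we have $E=2\sqrt{A\zeta}$ and $u=A/w+w^3y^2/4A$. The trap is
\begin{equation}
V_\lambda=Ar^n+\frac{\lambda}{r^n}+\frac{r^{4-n}z^2}{4An^2C^2},\label{e:power}
\end{equation}
with $r_m=(\lambda/A)^{1/2n}$. It is invariant at \emph{all} energies and for all $\lambda\ge0$. This follows from an elementary identity, familiar from the isotonic oscillator~\cite{Asorey}. For any $s_m\ge0$,
\begin{equation}
\text{length of }\{s>0:|s-s_m^2/s|<\delta\}=\delta,\label{e:width}
\end{equation}
since the end points are $[(\delta^2+4s_m^2)^{1/2}\pm\delta]/2$. Put $s=r^{n/2}$, $s_m=r_m^{n/2}$ and $\tilde z=r^{2-n/2}z/(2AnC)$. Then $V_\lambda-E=A[(s-s_m^2/s)^2+\tilde z^2]$, and the volume element is $8\pi AC\,ds\,d\tilde z$. By Eq.~\eqref{e:width} the accessible area in the $(s,\tilde z)$ plane is $\pi\epsilon/2A$, so $\Omega_\lambda=4\pi^2C\epsilon$ for every $\epsilon$.

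\section{Separable traps}\label{s:sep}
The simplest traps to build have the form $U_0(r)+\lambda W(r)+V_z(z)$. Under the assumptions of Sec.~\ref{s:general}, such a trap is scale invariant below some $\epsilon_*>0$ if and only if its radial part, over the radii swept by the ring, is one of
\begin{subequations}\label{e:three}
\begin{align}
&Ar^4-\lambda r^2,\label{e:a}\\
&Ar^2+\lambda e^{-Br^2},\label{e:b}\\
&A(r^2+s_0)^2+\frac{\lambda}{(r^2+s_0)^2}.\label{e:c}
\end{align}
\end{subequations}
Here $A$, $B$ and $s_0$ are constants, and we ignore energy offsets and changes in the scale or origin of $\lambda$. The axial potential is arbitrary. Necessity is proved in Appendix~\ref{a:sep}.

Sufficiency is easily seen in the variable $s=r^2$, in which the area element is $\pi\,ds$. In the first two cases, a change of $\lambda$ translates the potential in $s$ and adds a constant. The accessible area is thus fixed until the gas reaches the axis. For Eq.~\eqref{e:b} this is the result of Ref.~\cite{Baillie}, and for Eq.~\eqref{e:a} it is the constant area of the annulus in a rotating quartic trap~\cite{Fetter}. In the third case the shape of the potential changes, but its width does not, by Eq.~\eqref{e:width}.

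For $s_0=0$, the third trap has accessible area $\pi\sqrt{\epsilon/A}$ at every energy and every $\lambda\ge0$. It takes a gas from a simply connected quartic trap to a ring of any radius at fixed $T$ and $\mu$. For $s_0=r_c^2>0$ the plug is smooth and bounded. Only the interval $-r_c^2<s<0$ is then missing, so with energies measured from $2\sqrt{A\lambda}$, the area changes by at most $\pi r_c^2$ over the whole ramp.

The argument uses only the fact that volume is proportional to $ds$. It therefore also classifies spherical shells, with $s=|\bx|^3$. In particular, $A|\bx|^6+\lambda|\bx|^{-6}$ inflates a bubble without the condensate depletion found in Ref.~\cite{Rhyno} for the usual shell potential.

\section{Isentropic loading}\label{s:load}
We now start from a harmonic trap. Let $t_H$ and $t_T$ be the initial and final temperatures in units of the corresponding critical or Fermi temperature. Loading an ideal Fermi gas into a harmonic toroid gives $t_T=6t_H/5$ at low temperature and $t_T\approx1.55\,t_H^{6/5}$ at high temperature. For a condensed ideal Bose gas, $t_T\approx1.08\,t_H^{6/5}$~\cite{Bradley,Baillie}.

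\subsection{Loading without heating}
Write the harmonic trap as $U=K\bar r^2$, where $K=m\omega_r^2/2$, $\bar z=\omega_zz/\omega_r$ and $\bar r^2=r^2+\bar z^2$. Consider
\begin{equation}
V_\lambda=K\bar r^2+\frac{\lambda}{(\bar r-|\bar z|)^2}.\label{e:plug}
\end{equation}
For $\lambda>0$ the plug excludes the axis, and the minimum $E=2\sqrt{K\lambda}$ lies on the ring $z=0$, $r_m=(\lambda/K)^{1/4}$.

We use the coordinates $q=\bar r-|\bar z|$ and $\eta=\bar r^2-q^2$, which range independently over $(0,\infty)$. Counting both signs of $z$, the volume element is $2\pi(\omega_r/\omega_z)\,dq\,d\eta$, and
\begin{equation}
V_\lambda-E=K\left[\eta+(q-r_m^2/q)^2\right].
\end{equation}
Equation~\eqref{e:width} then gives
\begin{equation}
\Omega_\lambda(\epsilon)=2\pi\frac{\omega_r}{\omega_z}\int_0^{\epsilon/K}\!\sqrt{\frac{\epsilon}{K}-\eta}\;d\eta=\Omega_H(\epsilon)\label{e:exact}
\end{equation}
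for all $\epsilon$ and all $\lambda\ge0$.

By Eq.~\eqref{e:F}, the ring is thermodynamically identical to the initial harmonic trap. At fixed atom number and entropy, $T$, $\mu$ and the condensate fraction are constant throughout the ramp, and
\begin{equation}
t_T=t_H.
\end{equation}
This holds at every temperature and for any equation of state, so it covers ideal, weakly interacting and unitary gases alike.

The heating of a Fermi gas is therefore not forced by toroidal topology. The exponent of the harmonic toroid comes from smoothness. If $V_\lambda$ has bounded second derivatives near a ring of minima, then $V_\lambda-E$ is at most quadratic in the distance from the ring, and $\Omega_\lambda$ is at least linear in $\epsilon$ at low energy. No such ring can match Eq.~\eqref{e:OH}. The potential \eqref{e:plug} avoids this by having a cusp at $z=0$.

The cusp can instead be placed in the static trap. Equation~\eqref{e:c} with $s_0=0$ and $V_z=F|z|$ has $\Omega_\lambda=4\pi\epsilon^{3/2}/(3F\sqrt A)$, with a plug that is uniform along $z$. If $F\sqrt A=(m\omega^2/2)^{3/2}$, any reversible transfer into this ring from the harmonic trap ends at the initial $T$ and $\mu$.

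\subsection{Classification of the plugs}
We now ask for all plugs $W\ge0$ for which $\Omega_\lambda=\Omega_H$ at every energy and intensity. A function $E(\lambda)$ is the minimum energy of such a trap \emph{if and only if} $E(0^+)=0$ and
\begin{equation}
E'(\lambda)=b+\int_{[0,\infty)}\frac{\tau(dt)}{(\lambda+t)^{3/2}},\label{e:class}
\end{equation}
for some $b\ge0$ and some positive measure $\tau$. This is proved in Appendix~\ref{a:class}. Such functions $E$ belong to a known extension of Thorin's class~\cite{Grigelionis,Koumandos}, but to our knowledge this characterization of them is new.

For each admissible $E$, the joint distribution $\nu$ of $U$ and $W$ is unique by Appendix~\ref{a:unique}, and its Laplace transform is
\begin{equation}
\int e^{-\beta u-\gamma w}\,d\nu\propto\beta^{-3/2}e^{-\beta E(\gamma/\beta)}.
\end{equation}
The only remaining freedom is to rearrange the values of $W$ on each equipotential of $U$. Since $|\bar z|/\bar r$ is uniformly distributed on an equipotential, we may take $W$ to be the quantile of $w$, conditional on $u=U$, at the level $|\bar z|/\bar r$. The plug then increases from the equator to the poles. For $\tau\ne0$ the minimum lies on a ring in the plane $z=0$, with
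\begin{equation}
Kr_m^2=E(\lambda)-\lambda E'(\lambda).
\end{equation}
For example, $\tau(dt)\propto t^{\alpha-1/2}dt$ gives $r_m^2\propto\lambda^\alpha$ for any $0<\alpha<1$. Equation~\eqref{e:plug} is the case $\alpha=1/2$.

\subsection{Plugs of finite height}
Invariance at all energies requires an unbounded plug, in any geometry. It implies that $Z=\int e^{-\beta V_\lambda}d\bx$, with $\beta=1/k_BT$, has the form $Z_0(\beta)e^{-\beta E(\lambda)}$. The variance of $W$ in the Boltzmann distribution is then
\begin{equation}
\beta^{-2}\partial_\lambda^2\ln Z=k_BT\,|E''(\lambda)|.
\end{equation}
This grows without limit with $T$ unless $W$ is constant. A cutoff like that of Ref.~\cite{Baillie} is thus unavoidable for a bounded plug.

Its effect can be made small over the whole ramp. Cap the plug in Eq.~\eqref{e:plug} at $q_c^{-2}$, and continue to measure energies from $2\sqrt{K\lambda}$. This lowers the potential only for $q<q_c$, where the energy is at least
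\begin{equation}
K\eta+\frac{\lambda}{q_c^2}-2\sqrt{K\lambda}\ \ge\ K(\eta-q_c^2).\label{e:core}
\end{equation}
Writing $\epsilon=KR^2$, we obtain for every $\lambda\ge0$
\begin{equation}
0\le\frac{\Omega_\lambda(\epsilon)}{\Omega_H(\epsilon)}-1\le\frac{3q_c}{2R}\left(1+\frac{q_c^2}{R^2}\right).
\end{equation}
The left side of Eq.~\eqref{e:core} also shows that $\Omega_\lambda=\Omega_H$ exactly for $\epsilon\le Kr_m^2(r_m^2/q_c^2-2)$. The final state of an isentropic ramp depends only on the final trap, so the net heating vanishes as the ring grows, even with a plug of finite height.

\section{Discussion and conclusions}
\subsection{Limitations of adiabaticity}
Our results concern equilibrium states, and we have not determined how fast the intensity may be changed. The ramp must be slow compared with both the transverse motion and thermalization. A spin-polarized Fermi gas therefore needs some means of thermalizing. We have also not addressed the optical design of the potentials. Among the traps that are invariant at all energies, Eq.~\eqref{e:c} is the least demanding, since its plug is uniform along the axis.

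\subsection{Limitations on toroid size}
The semiclassical description requires the transverse level spacings to be small compared with the relevant energy $\mathcal E$, which is $\mu$ or $k_BT$.

\paragraph*{Smooth rings:} For any scale invariant ring with a nondegenerate minimum, Eq.~\eqref{e:Oht} fixes the product of the transverse frequencies. Hence
\begin{equation}
\max(\omega_T,\omega_z)\ge\sqrt{r_m/mC}.
\end{equation}
The harmonic-Gaussian trap has $\omega_T\propto r_m$, and is far from this bound at large radius. Equality holds at every radius for Eq.~\eqref{e:power} with $n=3$ and $C=1/(18A)$, that is, for
\begin{equation}
V_\lambda=A(r^3+9rz^2)+\lambda/r^3.\label{e:round}
\end{equation}
Starting from $\omega_T=\omega_z=\omega_0$, this ring can be enlarged by a factor of order $(\mathcal E/\hbar\omega_0)^2$, compared with $\mathcal E/\hbar\omega_0$ for the harmonic-Gaussian trap. For a Thomas-Fermi condensate with scattering length $a_s$, we have $N=\pi mC\mu^2/(2\hbar^2a_s)$, and the condition becomes $r_m\ll2a_sN/\pi$. At fixed trap parameters, the limit in Ref.~\cite{Baillie} grows as $N^{1/2}$.

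\paragraph*{Loading without heating:} The trap \eqref{e:plug} has $\omega_T=2\omega_r$, and an axial force $m\omega_r\omega_zr_m$ on either side of the cusp. The axial level spacing is of order $(\hbar^2m\omega_r^2\omega_z^2r_m^2)^{1/3}$. The ring radius can therefore exceed the initial cloud radius by a factor of up to about $\mathcal E/\hbar\omega_z$.

\begin{table}[t]
\begin{center}{\footnotesize
\begin{tabular}{l|ccc}
\hline
Trap & Invariant for & $\Omega$ at small $\epsilon$ & Intensity\\ \hline\hline
Harmonic-Gaussian~\cite{Baillie} & $\epsilon<$ barrier & $\propto\epsilon$ & $e^{r_m^2/\sigma_0^2}$\\
Eq.~\eqref{e:power}, $n=4$ & all $\epsilon$ & $\propto\epsilon$ & $r_m^8$\\
Eq.~\eqref{e:round} & all $\epsilon$ & $\propto\epsilon$ & $r_m^6$\\
Eq.~\eqref{e:plug} & all $\epsilon$ & $\Omega_H$ & $r_m^4$\\ \hline
\end{tabular}}
\end{center}
\caption{\label{t:traps}Comparison of scale invariant traps. The last column shows how the required intensity grows with the ring radius.}
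\end{table}

\subsection{Conclusions}
Scale invariance is not special to the Gaussian beam. Any analytic profile acquires it with the axial confinement given by Eqs.~\eqref{e:trap} and \eqref{e:h}, and the harmonic-Gaussian trap is one of exactly three separable cases. Table~\ref{t:traps} lists examples that are invariant at all energies and need an intensity that grows only as a power of the radius.

\emph{Bose gas:} The plug \eqref{e:plug} turns a harmonic trap into a ring at constant temperature and condensate fraction. A gas prepared at a chosen distance from the transition stays at that distance.

\emph{Fermi gas:} The same plug leaves $T/T_F$ unchanged, so the heating found for the harmonic toroid can be avoided entirely. All plugs that achieve this are described by Eq.~\eqref{e:class}.

\appendix
\section{Proof of uniqueness}\label{a:unique}
We use the moment argument for local uniqueness of the Radon transform~\cite{Strichartz}. Let $\lambda$ range over an open interval, and let $\mathcal S$ be the set on which $u+\lambda w\ge E(\lambda)$ for all such $\lambda$. Call the part of $\mathcal S$ with $u+\lambda w<t$ a \emph{cap}, where $t<E(\lambda)+\epsilon_*$. Let $\sigma$ be a signed measure on $\mathcal S$ that is finite on every cap and gives each cap zero weight. The difference of two candidates for $\nu$ is such a measure. We show that $\sigma$ vanishes on every cap.

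Fix a cap with parameters $(\lambda_0,t_0)$. The inequalities $u+(\lambda_0\pm\delta)w\ge E(\lambda_0\pm\delta)$ bound $|w|$ on the caps $(\lambda,t_0)$ with $|\lambda-\lambda_0|<\delta/2$. For $\lambda$ close to $\lambda_0$, these caps therefore lie in one bounded cap. If $\varphi$ is smooth and vanishes above $t_0$, then $\int\varphi(u+\lambda w)\,d\sigma=0$ for these $\lambda$. Differentiating $j$ times at $\lambda_0$ gives
\begin{equation}
\int w^j\varphi^{(j)}(u+\lambda_0w)\,d\sigma=0.
\end{equation}
Any smooth function that vanishes above $t_0$ is the $j$th derivative of another such function. Thus $\sigma$ annihilates all products of such a function of $u+\lambda_0w$ with a polynomial in $w$. By the Stone-Weierstrass theorem, $\sigma=0$ on the cap.

\section{Classification of separable traps}\label{a:sep}
Suppose that a separable trap is scale invariant below $\epsilon_*$. The integrals $\int e^{-\beta(V_\lambda-E)}d\bx$ at two intensities then differ by $O(e^{-\beta\epsilon_*})$ as $\beta\to\infty$. Their common axial factor decays more slowly than any exponential, so the radial factors have the same asymptotic expansion.

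Let $V(s)$ be the radial potential as a function of $s=r^2$, with its minimum at $s=\xi$. Primes now denote derivatives in $s$. Put $c_0=V''(\xi)$ and $v_j=V^{(j)}(\xi)/c_0$. Laplace's method gives
\begin{equation}
\int e^{-\beta[V-V(\xi)]}ds\sim\sqrt{\frac{2\pi}{\beta c_0}}\left[1+\frac{c_1}{\beta c_0}+\frac{c_2}{(\beta c_0)^2}+\cdots\right],
\end{equation}
where
\begin{align}
24c_1&=5v_3^2-3v_4,\\
1152c_2&=385v_3^4-630v_3^2v_4+105v_4^2\notag\\
&\quad+168v_3v_5-24v_6.\label{e:c2}
\end{align}
Each of $c_0$, $c_1$ and $c_2$ must be independent of $\xi$.

The intensity that places the ring at $s$ is $L(s)=-U_0'/W'$, and $c_0=-W'L'$. Since $c_0$ is constant,
\begin{equation}
W'=-c_0/L',\qquad U_0'=c_0L/L'.\label{e:UW}
\end{equation}
The function $Y(s)=V'(s)/c_0=[L(s)-L(\xi)]/L'(s)$ satisfies $Y'=1-pY$ and $Y(\xi)=0$, where $p=L''/L'$. Repeated differentiation at $\xi$ gives
\begin{align}
v_3&=-p,\qquad v_4=p^2-2p',\notag\\
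v_5&=-3p''+5pp'-p^3,\\
v_6&=-4p'''+9pp''+8p'^2-9p^2p'+p^4.\notag
\end{align}
Hence $12c_1=p^2+3p'$, and constancy of $c_1$ requires $p'=c-p^2/3$, with $c=4c_1$. Eliminating the derivatives of $p$,
\begin{align}
v_4&=\tfrac53p^2-2c,\qquad v_5=7cp-\tfrac{10}{3}p^3,\notag\\
v_6&=\tfrac{32}{3}c^2-\tfrac{215}{9}cp^2+\tfrac{70}{9}p^4.
\end{align}
The terms in $p^4$ cancel in Eq.~\eqref{e:c2}, leaving
\begin{equation}
c_2=\frac{41c^2}{288}-\frac{cp^2}{27}.
\end{equation}
Constancy of $c_2$ requires that $p$ be constant or that $c=0$. The possibilities are therefore $p=0$, $p=B\ne0$ and $p=3/(s+s_0)$. Up to an affine map, $L$ is then $s$, $e^{Bs}$ or $(s+s_0)^4$. Integrating Eq.~\eqref{e:UW} gives the three traps \eqref{e:three}.

As a check, the Gaussian case $p=1$, $c=1/3$ gives $c_1=1/12$ and $c_2=1/288$. These are the Stirling coefficients found in Ref.~\cite{Bradley}.

\section{Proof of the loading criterion}\label{a:class}
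It is no harder to treat $\Omega_\lambda=\Omega_0\epsilon^k$ for any $1<k<2$, with the exponent $3/2$ in Eq.~\eqref{e:class} replaced by $k$. We take $U,W\ge0$.

\subsection{Necessity}
Invariance gives
\begin{equation}
\int e^{-\beta V_\lambda}d\bx=\Omega_0\Gamma(k+1)\beta^{-k}e^{-\beta E(\lambda)}.
\end{equation}
Letting $\lambda\to0$ shows that $E(0^+)=0$. Differentiating in $\lambda>0$ and using uniqueness of the Laplace transform in $\beta$, we find
\begin{equation}
\int W\varphi(V_\lambda)\,d\bx=E'(\lambda)\int\varphi(V_\lambda)\,d\bx
\end{equation}
for every $\varphi\ge0$. Choose $\varphi(v)=(1+v)^{-k}$ for $v<M$, and zero otherwise. The right side is $E'(\lambda)[k\Omega_0\ln M+O(1)]$. The ratio $V_\lambda/V_1$ lies between $1$ and $\lambda$, so replacing the cutoff $V_\lambda<M$ by $V_1<M$ changes the left side by only $O(1)$. Therefore
\begin{equation}
E'(\lambda)=\lim_{M\to\infty}\frac{1}{k\Omega_0\ln M}\int_{V_1<M}\frac{W\,d\bx}{(1+U+\lambda W)^k}.
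\end{equation}
For each $M$, the expression on the right has the form $\int(\lambda+t)^{-k}\tau_M(dt)$, with $t=(1+U)/W$ and a positive measure $\tau_M$ independent of $\lambda$. Setting $\lambda=1$ shows that the measures $(1+t)^{-k}\tau_M(dt)$ have bounded mass. A subsequence converges weakly on the compact interval $[0,\infty]$, on which $[(1+t)/(\lambda+t)]^k$ is continuous. The limit gives Eq.~\eqref{e:class}, with $b$ equal to the mass at infinity.

\subsection{Sufficiency}
Put $a=k-1$, so that $0<a<1$. We must show that
\begin{equation}
\Phi(\beta,\gamma)=\beta^{-k}e^{-\beta E(\gamma/\beta)}
\end{equation}
is the Laplace transform of a positive measure $\nu$ on $u,w\ge0$. Setting $\gamma=\beta\lambda$ then gives $\Omega_\lambda\propto\epsilon^k$. Letting $\gamma\to0$ shows that, after normalization, $u$ has the volume distribution of the bare trap. The quantile construction of Sec.~\ref{s:load} then realizes $\nu$ in space.

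\paragraph*{Reduction:} The constant $b$ only shifts $w$, so we set $b=0$. Finiteness of $E(0^+)$ excludes an atom of $\tau$ at $t=0$. By the continuity theorem for Laplace transforms, it is enough to treat $\tau$ restricted to a compact subset of $(0,\infty)$. Then $E=G(0)-G(\lambda)$, where
\begin{align}
G(\lambda)&=\frac1a\int\frac{\tau(dt)}{(\lambda+t)^a}=\int_0^\infty e^{-\lambda x}f(x)\,dx,\\
f(x)&=\frac{x^{a-1}}{\Gamma(k)}\int e^{-xt}\tau(dt).
\end{align}
Expanding $e^{\beta G}$ and substituting $x=\beta w$, we obtain
\begin{equation}
e^{\beta G(0)}\Phi=\beta^{-k}+\int_0^\infty e^{-\gamma w}w^{a-1}\psi_{1/w}(\beta w)\,dw,\label{e:Phi}
\end{equation}
with
\begin{equation}
\psi_s(x)=x^{1-a}\sum_{n\ge1}\frac{(sx)^{n-1}}{n!}f^{*n}(x).\label{e:psi}
\end{equation}
Here $f^{*n}$ is the $n$-fold convolution, which is at most $M_0^nx^{na-1}/\Gamma(na)$ for a constant $M_0$. The terms of Eq.~\eqref{e:psi} are continuous, and the series converges uniformly for bounded $s,x\ge0$.

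It suffices to prove that, for every $s\ge0$,
\begin{equation}
\psi_s(x)=\int_{\mathbb R}e^{-xy}\kappa_s(dy)\label{e:goal}
\end{equation}
with a positive measure $\kappa_s$. Equation~\eqref{e:Phi} then exhibits a positive $\nu$. Its first term lies on $w=0$, and in the second $u=G(0)+wy$. The form of $\Phi$ forces $u+\lambda w\ge E(\lambda)\ge0$ on the support for all $\lambda>0$, and hence $u\ge0$.

\paragraph*{Evolution equation:} The termwise Laplace transform of $x^{a-1}\psi_s$ is
\begin{equation}
G_s=\sum_{n\ge1}\frac{(-s)^{n-1}}{n!}\partial_\lambda^{n-1}G^n.
\end{equation}
This is the Lagrange series for the solution of $G_s(\lambda)=G(\lambda-sG_s(\lambda))$, an equation also met in free convolution~\cite{Biane}. Order by order in $s$, it obeys the Burgers equation $\partial_sG_s=-\partial_\lambda G_s^2/2$. Inverting the transform gives $\partial_s\psi_s=\mathcal B(\psi_s)$, where
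\begin{equation}
\mathcal B(\psi)(x)=\frac{x^{1+a}}{2}\int_0^1\frac{\psi(\theta x)\,\psi((1-\theta)x)}{[\theta(1-\theta)]^{1-a}}\,d\theta.
\end{equation}
For any $X>0$, the map $\mathcal B$ is locally Lipschitz on the Banach space $C[0,X]$.

Let $\mathcal K\subset C[0,X]$ be the convex cone of functions of the form \eqref{e:goal}. It contains $\psi_0$. It is also closed. For a uniformly convergent sequence, a subsequence of the measures converges vaguely, and the bounds at $x=0$ and $x=X$ control the tails for $0<x<X$. The representation of the limit extends to the end points by continuity.

We use the following invariance theorem~\cite{Martin,Deimling}. Let $\mathcal K$ be a closed convex subset of a Banach space, and let $\mathcal B$ be locally Lipschitz. Suppose that $\ell(\mathcal B(\psi))\ge0$ whenever a bounded linear functional $\ell$ attains its minimum over $\mathcal K$ at $\psi\in\mathcal K$. Then a solution of $\partial_s\psi=\mathcal B(\psi)$ that starts in $\mathcal K$ remains in $\mathcal K$.

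\paragraph*{Positivity:} In our case $\ell$ is a signed measure on $[0,X]$ that is nonnegative on $\mathcal K$ and vanishes at $\psi=\int e^{-xy}\kappa(dy)$. The smooth function
\begin{equation}
\chi(y)=\int e^{-xy}\ell(dx)
\end{equation}
is therefore nonnegative, and $\chi=\chi'=0$ on the support of $\kappa$. As $y\to+\infty$, $\chi$ and $\chi'$ are bounded and $\chi''=O(y^{-2})$. Using $\Gamma(1-a)x^{1+a}=x^2\int_0^\infty e^{-xv}v^{-a}dv$, we find
\begin{equation}
\ell(\mathcal B(\psi))=\frac{1}{2\Gamma(1-a)}\iint I(y_1,y_2)\,\kappa(dy_1)\kappa(dy_2),
\end{equation}
where
\begin{equation}
I=\int_0^1\!d\theta\int_0^\infty\!dv\,\frac{\chi''\big(y_1+\theta(y_2-y_1)+v\big)}{[\theta(1-\theta)]^{1-a}\,v^a}.
\end{equation}
We show that $I\ge0$ whenever $\chi$ vanishes at both $y_1$ and $y_2$.

If $y_1=y_2$, two integrations by parts show that $I$ is a positive multiple of $\int_0^\infty\chi(y_1+v)v^{-2-a}dv\ge0$.

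Otherwise, by symmetry we may take $y_1<y_2$, and then shift and rescale $y$ so that $y_1=0$ and $y_2=1$. This multiplies $I$ by a positive factor. Then $I=\int_0^\infty\chi''Q\,dy$, with
\begin{equation}
Q(y)=\int_0^{\min(y,1)}[\theta(1-\theta)]^{a-1}(y-\theta)^{-a}\,d\theta.
\end{equation}
For $y>1$, $Q$ is a positive combination of the convex functions $(y-\theta)^{-a}$. For $0<y<1$, substituting $\theta=yt$ gives
\begin{equation}
Q(y)=\int_0^1t^{a-1}(1-t)^{-a}(1-yt)^{a-1}\,dt,
\end{equation}
which is also convex, because $a<1$.

We now integrate by parts twice on each of $(0,1)$ and $(1,\infty)$. At $y=0$, $Q$ and $Q'$ are finite while $\chi=\chi'=0$. At infinity, $Q$ and $Q'$ tend to zero. Near $y=1$ we have $Q=O(|\ln|y-1||)$ and $Q'=O(|y-1|^{-1})$, while $\chi$ has a double zero. All boundary terms therefore vanish, and
\begin{equation}
I=\int_0^1\chi Q''\,dy+\int_1^\infty\chi Q''\,dy\ge0.
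\end{equation}

The invariance theorem gives $\psi_s\in\mathcal K$ for all $s\ge0$. Since $X$ is arbitrary and a measure is determined by its transform on an interval, Eq.~\eqref{e:goal} holds for all $x\ge0$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{Ryu} C. Ryu \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 260401 (2007).
\bibitem{Cai} Y. Cai, D. G. Allman, P. Sabharwal, and K. C. Wright, Phys. Rev. Lett. \textbf{128}, 150401 (2022).
\bibitem{DelPace} G. Del Pace \emph{et al.}, Phys. Rev. X \textbf{12}, 041037 (2022).
\bibitem{Pinkse} P. W. H. Pinkse \emph{et al.}, Phys. Rev. Lett. \textbf{78}, 990 (1997).
\bibitem{Rhyno} B. Rhyno, N. Lundblad, D. C. Aveline, C. Lannert, and S. Vishveshwara, Phys. Rev. A \textbf{104}, 063310 (2021).
\bibitem{Bradley} A. S. Bradley, Phys. Rev. A \textbf{79}, 033624 (2009); arXiv:0901.2755.
\bibitem{Baillie} D. Baillie, P. B. Blakie, and A. S. Bradley, arXiv:1005.0473 (2010).
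\bibitem{Allman} D. G. Allman, P. Sabharwal, and K. C. Wright, arXiv:2212.13220.
\bibitem{Asorey} M. Asorey, J. F. Cari\~nena, G. Marmo, and A. Perelomov, Ann. Phys. (N.Y.) \textbf{322}, 1444 (2007).
\bibitem{Daniels} H. E. Daniels, Biometrika \textbf{67}, 59 (1980).
\bibitem{Blaesild} P. Bl{\ae}sild and J. L. Jensen, Scand. J. Statist. \textbf{12}, 193 (1985).
\bibitem{Zolotarev} V. M. Zolotarev, \emph{One-Dimensional Stable Distributions} (American Mathematical Society, Providence, 1986).
\bibitem{Kanter} M. Kanter, Ann. Probab. \textbf{3}, 697 (1975).
\bibitem{Henderson} K. Henderson, C. Ryu, C. MacCormick, and M. G. Boshier, New J. Phys. \textbf{11}, 043030 (2009).
\bibitem{Fetter} A. L. Fetter, B. Jackson, and S. Stringari, Phys. Rev. A \textbf{71}, 013605 (2005).
\bibitem{Grigelionis} B. Grigelionis, Lith. Math. J. \textbf{47}, 406 (2007).
\bibitem{Koumandos} H. L. Pedersen and S. Koumandos, arXiv:2311.05238.
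\bibitem{Strichartz} R. S. Strichartz, Amer. Math. Monthly \textbf{89}, 377 (1982).
\bibitem{Biane} P. Biane, Indiana Univ. Math. J. \textbf{46}, 705 (1997).
\bibitem{Martin} R. H. Martin, Jr., Trans. Amer. Math. Soc. \textbf{179}, 399 (1973).
\bibitem{Deimling} K. Deimling, \emph{Ordinary Differential Equations in Banach Spaces}, Lecture Notes in Mathematics Vol. 596 (Springer, Berlin, 1977), Sec. 4.
\end{thebibliography}

\end{document}
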